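\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{aprop}[thm]{Proposition}
\newtheorem{alem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{aadef}[thm]{Definition}
\newtheorem{arem}[thm]{Remark}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\tr}{\operatorname{tr}}

\title{Poincaré inequalities with values in arbitrary metric spaces\\ for log-concave and product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every isotropic log-concave measure on $\R^n$ satisfies a Poincaré inequality for maps into
an arbitrary metric space, with a constant of order $\log n$. This order is optimal. The logarithm
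disappears for conformal metrics. As a consequence, every convex body carries a system of canonical paths
whose congestion is optimal up to a universal factor. We also show that, on the line, the inequality for
Riemannian targets tensorizes with a dimension-free constant if and only if the Cheeger inequality holds.
\end{abstract}

We call \emph{gauge} a continuous function $(x,v)\mapsto N_x(v)$ on $\R^n\times\R^n$ such that each $N_x$ is a
seminorm and $\sup_{x}\sup_{|v|=1}N_x(v)<\infty$. It defines the pseudo-distance
\[
 d_N(x,y)=\inf_\gamma\int_0^1N_{\gamma_t}(\dot\gamma_t)\,dt,
\]
where $\gamma$ ranges over the Lipschitz paths from $x$ to $y$. If $f$ is a $C^1$ map with bounded differential
from $\R^n$ to a Banach space or a Riemannian manifold, then $N_x(v)=\|Df(x)v\|$ is a gauge and
$\operatorname{dist}(f(x),f(y))\le d_N(x,y)$. A bound on $d_N$ thus applies to all targets at once. The gauge is
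\emph{Riemannian} if $N_x(v)^2=\langle g(x)v,v\rangle$ for a field $g$ of positive semidefinite matrices. It is
\emph{conformal} if $N_x(v)=w(x)|v|$, and we then write $d_w$ for $d_N$. Throughout, $G$ is a standard Gaussian
vector in $\R^n$, and $c,C_0,C_1,\dots$ are positive universal constants.

\begin{aadef}
Let $X,X'$ be independent with law $\mu$. We say that $\mu$ satisfies
\begin{description}
\item[the Poincaré inequality] ${\mathcal P}(C)$ if $\operatorname{Var}\varphi(X)\le C\,\E|\nabla\varphi(X)|^2$ for all
$C^1$ functions $\varphi$ with bounded gradient;
\item[the Cheeger inequality] ${\mathcal C}h(K)$ if $\E|\varphi(X)-\varphi(X')|\le K\,\E|\nabla\varphi(X)|$ for the same
functions;
\item[the metric Poincaré inequality] ${\mathcal{MP}}(C)$ if, for every gauge $N$,
\[
 \E\, d_N(X,X')^2\le C\int \E\big[N_x(G)^2\big]\,d\mu(x);
\]
\item[the Riemannian Poincaré inequality] ${\mathcal{RP}}(C)$ if this holds for every Riemannian gauge, in which case
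the right-hand side is $C\int\tr g\,d\mu$.
\end{description}
\end{aadef}

Up to normalization, the integral on the right is the energy of Korevaar and Schoen \cite{ks}. The choice
$g=\nabla\varphi\otimes\nabla\varphi$ gives
${\mathcal{MP}}(C)\Rightarrow{\mathcal{RP}}(C)\Rightarrow{\mathcal P}(C/2)$.

Jourdain \cite{j} showed that on the line the Poincaré inequality is equivalent to the transport-chi-square
inequality $W_2^2(\mu,\nu)\le C\chi_2^2(\nu|\mu)$. Ding \cite{d} and Liu \cite{liu} removed the restriction on
the dimension. The recent proofs \cite{bkl,sz,bk,m} of the Kannan--Lovász--Simonovits (KLS) conjecture
\cite{kls} then give both inequalities, with universal constants, for all isotropic log-concave measures.
These results concern the transport of a single commodity, in which any particle may go anywhere.
The inequalities ${\mathcal{MP}}$ and ${\mathcal{RP}}$ concern the multicommodity problem, in which every pair of
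points has to be joined and the cost is chosen by an adversary. Applied to $d_N(\cdot,a)$, the Poincaré inequality
controls the fluctuations of the distance but not its mean. On graphs, the two problems are separated by the
flow-cut gap of Leighton and Rao \cite{lr}, which may be as large as the logarithm of the number of vertices.
For a discretized convex body in $\R^n$, this logarithm is at least of order $n$.

The Gaussian measure satisfies ${\mathcal{MP}}(\pi^2/4)$, by the rotation argument of Maurey and Pisier \cite{p}.
That argument passes to Lipschitz images of Gaussian measures. A general log-concave measure is not such an image,
and only averaged bounds are available for its transport maps, such as those of Mikulincer and Shenfeld
\cite{ms}. We determine the optimal order of the constant in ${\mathcal{MP}}$ over all isotropic log-concave
measures, and we obtain the optimal bound for conformal gauges. For Riemannian gauges we characterize the
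product measures with a dimension-free constant. We do not settle whether ${\mathcal{RP}}$ holds with a universal
constant for every isotropic log-concave measure (see Remark \ref{open}).

\section{Main results}

For a nonzero positive semidefinite matrix $A$, let
\[
 {\mathcal S}(A)=\big\{\Sigma\succeq0:\ \tr e^{\Sigma}\le 2n,\ \tr(A\Sigma)\le\tr A\big\},\qquad
 [N]_A(x)=\sup_{\Sigma\in{\mathcal S}(A)}\E\, N_x(\Sigma^{1/2}G).
\]
The set ${\mathcal S}(A)$ is compact and contains $(\log2)I$. The $k$-th largest eigenvalue of any of its elements is
at most $\log(2n/k)$. In particular, $[N]_A$ is bounded and continuous. By Jensen's inequality,
$\E N_x(\Sigma^{1/2}G)$ is nondecreasing in $\Sigma$, so
\begin{equation}\label{sandwich}
 \sqrt{\log 2}\;\E N_x(G)\le[N]_A(x)\le\sqrt{\log(2n)}\;\E N_x(G).
\end{equation}

\begin{thm}\label{main}
Let $X,X'$ be independent with an isotropic log-concave law $\mu$ on $\R^n$. For every gauge $N$, every nonzero
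$A\succeq0$ and $q\in\{1,2\}$,
\begin{equation}\label{maineq}
 \big\|d_N(X,X')\big\|_{L^q}\le C_0\,\big\|[N]_A\big\|_{L^q(\mu)}.
\end{equation}
In particular $\mu$ satisfies ${\mathcal{MP}}(C_0^2\log(2n))$. For every $n$, there is an isotropic log-concave measure on
$\R^n$ that does not satisfy ${\mathcal{MP}}(c\log(2n))$.
\end{thm}

\begin{arem}
\begin{itemize}
\item If $f$ is $C^1$ with bounded differential and takes values in any Banach space, then
\[
 \E\|f(X)-\E f(X)\|\le C_0\sqrt{\log(2n)}\;\E\|Df(X)G\|,
\]
with $G$ independent of $X$. For linear $f$, this is a comparison of norms of the kind studied by Eldan and
Lehec \cite{el}. We claim no novelty in that case.
\item For a Riemannian gauge with eigenvalues $\lambda_1(x)\ge\dots\ge\lambda_n(x)$ of $g(x)$,
\[
 \E\,d_N(X,X')^2\le C_0^2\int\sum_{k=1}^n\lambda_k(x)\log\frac{2n}k\,d\mu(x).
\]
The constant is therefore dimension-free whenever the trace of $g$ is spread over a fixed proportion of the
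directions.
\end{itemize}
\end{arem}

The second result needs no normalization of the measure. Its proof is given in Section \ref{secpaths}.

\begin{thm}\label{paths}
Let $X,X'$ be independent with a log-concave density on $\R^n$, and let $m=\E|X-X'|$.
\begin{enumerate}
\item For every bounded continuous $w\ge0$, one has $\E\,d_w(X,X')\le C_1m\,\E\, w(X)$.
\item If $X$ is uniform on a convex body $K$, there is a random Lipschitz path $\gamma:[0,1]\to K$ such that
$(\gamma_0,\gamma_1)$ has the law of $(X,X')$ and, for every Borel set $B\subset K$,
\[
 \E\int_0^1 1_B(\gamma_t)\,|\dot\gamma_t|\,dt\le 2C_1m\,\frac{\operatorname{vol}(B)}{\operatorname{vol}(K)}.
\]
\end{enumerate}
\end{thm}

This is a system of canonical paths in the sense of \cite{s}, with congestion $2C_1m$. Taking $B=K$ shows that no
system has congestion below $m$. The usual estimate for straight segments is exponential in $n$.

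On the line, $d_N(x,y)=|\Phi(x)-\Phi(y)|$ with $\Phi'(x)=N_x(1)$. Hence ${\mathcal{RP}}(2C)$ is equivalent to
${\mathcal P}(C)$, and so to a transport-chi-square inequality by \cite{j}. The Poincaré inequality tensorizes with no
loss. The third result, proved in Section \ref{sectens}, shows that ${\mathcal{RP}}$ behaves differently.

\begin{thm}\label{tensor}
If $\mu_1,\dots,\mu_n$ are probability measures on $\R$ satisfying ${\mathcal C}h(K)$, then
$\mu_1\otimes\dots\otimes\mu_n$ satisfies ${\mathcal{RP}}(112K^2)$. Conversely, if $\mu$ is a probability measure on $\R$ and
$\mu^{\otimes n}$ satisfies ${\mathcal{RP}}(C)$ for all $n$, then $\mu$ satisfies ${\mathcal C}h(\sqrt C)$.
\end{thm}

\begin{arem}\label{open}
\begin{itemize}
\item For $0<\alpha<1$, the density proportional to $|x|^\alpha e^{-|x|}$ satisfies a Poincaré inequality but no
Cheeger inequality (see \cite{bh}). Its powers have bounded constants in ${\mathcal P}$ and unbounded constants in
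${\mathcal{RP}}$.
\item Isotropic log-concave product measures satisfy ${\mathcal{RP}}$ with a universal constant, although the product
exponential measure needs a constant of order $\log n$ in ${\mathcal{MP}}$. Without the product assumption, we only
obtain ${\mathcal{RP}}(C_0^2\log(2n))$. A universal constant would strengthen the KLS theorem, which we use
here as an input.
\end{itemize}
\end{arem}

The proof of Theorem \ref{main} takes place on the Hessian manifold of the moment map \cite{ck}. Call $\mu$
\emph{regular} if it is isotropic with density $e^{-V}$, where $V$ is smooth and $aI\preceq D^2V\preceq bI$ for some
$0<a\le b<\infty$. We use the following facts, collected in \cite[Sections 1--3]{m}.

There is a smooth convex function $\phi$ such that $\rho=e^{-\phi}dz$ is a probability measure and $T=\nabla\phi$ is a
diffeomorphism pushing $\rho$ to $\mu$. The matrix $\tau=D^2\phi$ satisfies $b^{-1}I\preceq\tau\preceq a^{-1}I$ and
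$\int\tau\,d\rho=I$, so it is a complete Riemannian metric on $\R^n$. Let $D_i$ be the derivative along
$\tau^{-1/2}e_i$, and write $Du=(D_1u,\dots,D_nu)$. Let $\En(u)=\int|Du|^2d\rho$, and let $L\ge0$ be the associated
weighted Laplacian. Both act entrywise on matrix fields, and $|\cdot|$ denotes the Hilbert--Schmidt norm of a matrix.
\begin{description}
\item[(F1)] The weighted Ricci curvature of $(\R^n,\tau,\rho)$ is at least $\frac12$ (Kolesnikov \cite{k}).
\item[(F2)] $L\tau+Q\preceq\tau$, where $Q=\sum_i(D_i\tau)\tau^{-1}(D_i\tau)$ \cite[Equation (9)]{m}.
\item[(F3)] Every symmetric matrix field $F$ in the domain of $\En$ satisfies \cite[Proposition 2]{m}
\[
 \int\tr(\tau F^2)\,d\rho\le80\,\En(F)+10\int|F|^2d\rho .
\]
\item[(F4)] $\mu$ satisfies ${\mathcal P}(161)$ \cite[Theorem 1]{m}. By the Buser--Ledoux inequality \cite{le}, it follows that
$\|u-\operatorname{med}u\|_{L^q(\mu)}\le C_2\|\nabla u\|_{L^q(\mu)}$ for Lipschitz $u$ and $q\in\{1,2\}$.
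\end{description}
We need two propositions, proved in Sections \ref{secpisier} and \ref{seccut}. The first one carries the
Maurey--Pisier inequality over to this manifold. It combines standard tools: Bismut's formula, and the semigroup
duality used on the discrete cube in \cite{ivv}.

\begin{aprop}\label{pisier}
Let $\mu$ be regular, let $Z,Z'$ be independent with law $\rho$, and let $u_1,\dots,u_\ell$ belong to the domain of $\En$.
With $G$ independent of $Z$,
\[
 \E\max_j|u_j(Z)-u_j(Z')|\le\sqrt2\,\pi\;\E\max_j|\langle Du_j(Z),G\rangle|.
\]
\end{aprop}

Applied directly, this bounds $\E\,d_N$ by $\E N_{T(Z)}(\tau(Z)^{1/2}G)$. That is not enough, because $N$ may be
concentrated where $\tau$ is huge. The second proposition shows that this region has small capacity, so that it
can be cut away. A tail bound for $\|\tau\|_{\rm op}$ is mentioned in \cite[Section 1.2]{m}; the energy bound is what
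matters here.

\begin{aprop}\label{cut}
Let $\mu$ be regular and let $A\succeq0$ be nonzero. There is a locally Lipschitz function $\chi:\R^n\to[0,1]$ such that
\[
 \rho(\chi<1)\le\frac1{400},\qquad \En(\chi)\le\frac1{1600},\qquad
 \frac{\tau}{3200}\in{\mathcal S}(A)\ \text{ on }\{\chi>0\}.
\]
\end{aprop}

\begin{proof}[Proof of Theorem \ref{main}]
Every isotropic log-concave measure is a $W_2$-limit of regular ones \cite[Appendix B]{m}. Since $d_N$ is Lipschitz
and $[N]_A$ is bounded and continuous, it suffices to prove \eqref{maineq} for regular $\mu$. Write $d=d_N$,
$X=T(Z)$, $X'=T(Z')$ and $J=\int[N]_A\,d\mu$. Fix $R>700J$.

We first bound a median of the distance. Let $(a_j)$ be a dense sequence in $\R^n$ and set $f_j=d(\cdot,a_j)\wedge R$. Then
\[
 \sup_j|f_j(x)-f_j(y)|=d(x,y)\wedge R.
\]
Each $f_j$ is Lipschitz. By continuity of $N$, one has $|\langle\nabla f_j(x),v\rangle|\le N_x(v)$ for all $v$ at every point
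of differentiability. Let $\chi$ be given by Proposition \ref{cut} and set $u_j=\chi\cdot(f_j\circ T)$. Since
$D(f_j\circ T)=\tau^{1/2}(\nabla f_j)\circ T$, we have almost everywhere
\[
 \sup_j|\langle Du_j,G\rangle|\le\chi\,N_{T}(\tau^{1/2}G)+R\,|\langle D\chi,G\rangle|.
\]
By Proposition \ref{cut} and $\sqrt{3200}<57$, the expectation of the right-hand side is at most $57J+R/40$. On the event
$\{\chi(Z)=\chi(Z')=1\}$, we have $\sup_j|u_j(Z)-u_j(Z')|=d(X,X')\wedge R$. Apply Proposition \ref{pisier} to
$u_1,\dots,u_\ell$ and let $\ell\to\infty$. As $\sqrt2\,\pi<4.45$,
\[
 \E\big[d(X,X')\wedge R\big]\le4.45\Big(57J+\frac R{40}\Big)+\frac{2R}{400}<\frac R2 .
\]
Hence $\PP(d(X,X')\ge R)<\frac12$. By Fubini's theorem, there is a point $a$ such that the function $u=d(\cdot,a)$ has a
median in $[0,R]$ under $\mu$.

We now bring back the region that was cut away. Almost everywhere, $|\langle\nabla u(x),G\rangle|\le N_x(G)$. With
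\eqref{sandwich}, this gives
\[
 |\nabla u(x)|\le\sqrt{\pi/2}\;\E N_x(G)\le2[N]_A(x).
\]
By the triangle inequality and (F4),
\[
 \|d(X,X')\|_{L^q}\le2\|u\|_{L^q(\mu)}\le2R+4C_2\|[N]_A\|_{L^q(\mu)}.
\]
Letting $R\downarrow700J$ proves \eqref{maineq}. The inequality ${\mathcal{MP}}(C_0^2\log(2n))$ follows from
\eqref{sandwich}.

For the last assertion, let $X$ have independent symmetric exponential coordinates of variance one, and take
$N_x(v)=\|v\|_\infty$. Then $\E\,d_N(X,X')\ge\E\|X\|_\infty$, which is of order $\log(2n)$, while $\E\|G\|_\infty^2$ is also of
order $\log(2n)$.
\end{proof}

\section{Proof of Proposition \ref{pisier}}\label{secpisier}

Let $P_t=e^{-tL}$, and identify each tangent space with $\R^n$ through the frame $(\tau^{-1/2}e_i)$. The manifold is
complete and satisfies (F1), so the Bismut--Elworthy--Li formula applies \cite{eli,t,w}. It reads as follows. Fix a point $z$.
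There are a diffusion $(Z_s)$ with generator $-L$ started at $z$, a standard Brownian motion $(B_s)$ in $\R^n$, and adapted
matrices $W_s$ with $\|W_s\|_{\rm op}\le e^{-s/2}$ (the damped parallel transport), such that for every bounded continuous
$\psi$ and every $t>0$,
\begin{equation}\label{bismut}
 DP_t\psi(z)=\E[\psi(Z_t)\,\Xi_t],\qquad \Xi_t=\frac1{\sqrt2}\int_0^t\frac{e^s}{e^t-1}\,W_s^{*}\,dB_s .
\end{equation}

\begin{alem}\label{convex}
For every seminorm $\|\cdot\|$ on $\R^n$, one has $\E\|\Xi_t\|\le\sigma_t\,\E\|G\|$, where
$\sigma_t=(2(e^t-1))^{-1/2}$.
\end{alem}

\begin{proof}
Let $B'$ be a Brownian motion independent of everything else, and set
\[
 \Xi_t'=\frac1{\sqrt2}\int_0^t\frac{e^s}{e^t-1}\,\big(e^{-s}I-W_s^*W_s\big)^{1/2}dB'_s .
\]
Then $\Xi_t+\Xi_t'$ is the final value of a continuous martingale whose bracket is deterministic and equals
$\sigma_t^2I$ at time $t$. By Lévy's theorem, it has the law of $\sigma_tG$. Since $\Xi'_t$ is centered conditionally on
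$(B,W)$, Jensen's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pisier}]
Write $\bar u_j=\int u_j\,d\rho$. Let $\psi_1,\dots,\psi_\ell$ be continuous functions with $\sum_j|\psi_j|\le1$. The kernel of
$L$ consists of the constants, so the spectral theorem gives
\[
 \sum_j\int(u_j-\bar u_j)\psi_j\,d\rho=\int_0^\infty\!\!\int\sum_j\langle Du_j,DP_t\psi_j\rangle\,d\rho\,dt .
\]
By \eqref{bismut} and Lemma \ref{convex}, the integrand at the point $z$ equals
\[
 \E\sum_j\psi_j(Z_t)\langle Du_j(z),\Xi_t\rangle\le\E\max_j|\langle Du_j(z),\Xi_t\rangle|
 \le\sigma_t\,\E\max_j|\langle Du_j(z),G\rangle| .
\]
Moreover $\int_0^\infty\sigma_t\,dt=\pi/\sqrt2$. Taking the supremum over $(\psi_j)$, we get
\[
 \E\max_j|u_j(Z)-\bar u_j|\le\frac\pi{\sqrt2}\,\E\max_j|\langle Du_j(Z),G\rangle| .
\]
The triangle inequality completes the proof.
\end{proof}

\section{Proof of Proposition \ref{cut}}\label{seccut}

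For a constant matrix $A\succeq0$, write $D_i\tr(A\tau)=\tr\big(A^{1/2}\tau^{1/2}\cdot\tau^{-1/2}(D_i\tau)A^{1/2}\big)$. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
 |D\tr(A\tau)|^2\le\tr(A\tau)\,\tr(AQ).
\end{equation}

\begin{alem}\label{ibp}
The field $\tau$ belongs to the domain of $\En$. If $\Psi$ is a smooth bounded field of positive semidefinite matrices in that
domain, then
\[
 \int\sum_i\tr(D_i\Psi\,D_i\tau)\,d\rho+\int\tr(\Psi Q)\,d\rho\le\int\tr(\Psi\tau)\,d\rho .
\]
\end{alem}

\begin{proof}
Let $\eta_r:\R^n\to[0,1]$ be smooth, compactly supported and equal to $1$ on the Euclidean ball of radius $r$. Since $\tau$ is
bounded below, we may choose it so that $\sup|D\eta_r|\to0$ as $r\to\infty$. Multiply the trace of (F2) by $\eta_r^2$ and
integrate by parts. Using \eqref{cs} with $A=I$,
\[
 \int\eta_r^2\tr Q\,d\rho\le n+2\int\eta_r|D\eta_r|\,|D\tr\tau|\,d\rho
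 \le n+\frac12\int\eta_r^2\tr Q\,d\rho+2\int|D\eta_r|^2\tr\tau\,d\rho .
\]
So $\tr Q$ is integrable. As $\sum_i|D_i\tau|^2\le\|\tau\|_{\rm op}\tr Q$, the first claim follows. Now test (F2) against
$\eta_r^2\Psi$ and integrate by parts. The term containing $D\eta_r$ tends to $0$, and the other terms converge by dominated
convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cut}]
For $s>0$, let $F_s=e^{s\tau/2}$ and $M(s)=\int\tr e^{s\tau}d\rho$. Since $\tau$ is bounded, $F_s$ and $e^{s\tau}$ belong to the
domain of $\En$. For real $\alpha,\beta$, the Cauchy--Schwarz inequality gives
\[
 \big(e^{s\alpha/2}-e^{s\beta/2}\big)^2=\Big(\frac s2\int_\beta^\alpha e^{sr/2}dr\Big)^2
 \le\frac s4(\alpha-\beta)\big(e^{s\alpha}-e^{s\beta}\big).
\]
In an eigenbasis of $\tau$, the entries of the derivative of a function of $\tau$ are those of $D_i\tau$ multiplied by
divided differences of that function. Hence $|D_iF_s|^2\le\frac s4\tr\big(D_i(e^{s\tau})\,D_i\tau\big)$. Lemma \ref{ibp} with
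$\Psi=e^{s\tau}$ yields
\begin{equation}\label{energy}
 \En(F_s)\le\frac s4\int\tr(\tau e^{s\tau})\,d\rho=\frac s4M'(s).
\end{equation}
Inserting this in (F3), we obtain $M'(s)\le20sM'(s)+10M(s)$. So $M'\le20M$ on $(0,\frac1{40}]$. With $s=\frac1{40}$ and
$M(0)=n$, this gives
\[
 M(s)\le e^{1/2}n\le2n,\qquad \En(F_s)\le\tfrac18M(s).
\]
Therefore $h_1=|F_s|/\sqrt{M(s)}$ satisfies $\int h_1^2\,d\rho=1$ and $\En(h_1)\le\frac18$.

Next, let $h_2=(\tr(A\tau)/\tr A)^{1/2}$. Then $\int h_2^2\,d\rho=1$. By \eqref{cs} and Lemma \ref{ibp} with $\Psi=A$,
\[
 \En(h_2)\le\frac1{4\tr A}\int\tr(AQ)\,d\rho\le\frac14 .
\]
The function $h=\big((h_1^2+h_2^2)/2\big)^{1/2}$ thus satisfies $\int h^2d\rho=1$ and $\En(h)\le\frac14$. Set
\[
 \chi=\min\big\{1,(2-h/20)^+\big\}.
\]
Then $\rho(\chi<1)=\rho(h>20)\le\frac1{400}$ and $\En(\chi)\le\En(h)/400\le\frac1{1600}$. On $\{\chi>0\}$ we have $h<40$, so
$h_1^2$ and $h_2^2$ are less than $3200$. This gives $\tr(A\tau)\le3200\tr A$ and $\tr e^{\tau/40}\le6400\,n$. Finally, by
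concavity of $r\mapsto r^{1/80}$,
\[
 \tr e^{\tau/3200}\le n\cdot6400^{1/80}\le2n .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{paths}}\label{secpaths}

Write $X=x_0+BY$ with $Y$ isotropic and $B$ invertible. Let $A=B^*B$, and consider the gauge
$N_y(v)=w(x_0+By)|Bv|$. Then $d_N(y,y')=d_w(x_0+By,x_0+By')$. For $\Sigma\in{\mathcal S}(A)$,
\[
 \E|B\Sigma^{1/2}G|\le\sqrt{\tr(A\Sigma)}\le\sqrt{\tr A}.
\]
Theorem \ref{main} with $q=1$ gives $\E\,d_w(X,X')\le C_0\sqrt{\tr A}\;\E\,w(X)$. Since $2\tr A=\E|X-X'|^2$ and $X-X'$ is
log-concave, Borell's reverse Hölder inequality gives $\sqrt{\tr A}\le C_3m$. This proves the first assertion.

The second one follows by duality. Let $\mu$ be uniform on $K$ and let $\kappa=2C_1m$. Let $\Pi$ be the set of probability
measures on $C([0,1];K)$ under which the pair of endpoints has law $\mu\otimes\mu$. For a positive continuous function $w$ on
$K$, let $\Lambda_w(\gamma)$ be the integral of $w$ along $\gamma$ with respect to arclength, with the value $+\infty$ if
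$\gamma$ is not rectifiable. The functionals $\Lambda_w$ and $\operatorname{Lip}$ are lower semicontinuous for uniform
convergence. Hence the sets
\[
 \Pi_w=\Big\{\pi\in\Pi:\int\Lambda_w\,d\pi\le\kappa\int w\,d\mu\Big\},\qquad
 \Pi_*=\Big\{\pi\in\Pi:\int\operatorname{Lip}(\gamma)\,d\pi\le\kappa\Big\}
\]
are weakly closed. The set $\Pi_*$ is compact, by the Arzelà--Ascoli and Prokhorov theorems. Let $\Pi'\subset\Pi$ be the convex
set of measures that are carried by constant-speed paths and have finite mean length. On such paths,
$\operatorname{Lip}=\Lambda_1$.

\begin{alem}\label{select}
For every positive continuous $w$ on $K$, there is $\pi\in\Pi'$ with $\int\Lambda_w\,d\pi<\kappa\int w\,d\mu$.
\end{alem}

\begin{proof}
Extend $w$ to $\R^n$ by composing it with the nearest-point projection onto $K$. Projecting a path does not increase its
$w$-length, so for points of $K$ the infimum defining $d_w$ may be taken over paths in $K$. Partition $K$ into finitely many
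Borel sets of diameter at most $\varepsilon$, and pick a point in each. Join each pair of picked points by a path in $K$ that is
optimal up to $\varepsilon$. Given $x,y\in K$, go by a segment from $x$ to the picked point of its cell, follow the chosen path,
and end by a segment to $y$. Parametrize at constant speed. The resulting $\pi\in\Pi'$ satisfies
\[
 \int\Lambda_w\,d\pi\le\E\,d_w(X,X')+\varepsilon(1+4\max w).
\]
By the first assertion, this is less than $\kappa\int w\,d\mu$ for small $\varepsilon$.
\end{proof}

Let $w_0=1$ and let $w_1,\dots,w_k$ be positive continuous functions. Suppose that no $\pi\in\Pi'$ belongs to all the sets
$\Pi_{w_j}$. Then the convex set
\[
 \Big\{\Big(\int\Lambda_{w_j}\,d\pi-\kappa\int w_j\,d\mu\Big)_{0\le j\le k}:\ \pi\in\Pi'\Big\}\subset\R^{k+1}
\]
does not meet $(-\infty,0]^{k+1}$. By separation, there are $\theta_j\ge0$, not all zero, such that $w=\sum_j\theta_jw_j$ satisfies
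$\int\Lambda_w\,d\pi\ge\kappa\int w\,d\mu$ for every $\pi\in\Pi'$. This contradicts Lemma \ref{select}. So
$\Pi_*\cap\Pi_{w_1}\cap\dots\cap\Pi_{w_k}$ is not empty.

By compactness, some $\pi\in\Pi_*$ belongs to every $\Pi_w$. This measure is carried by Lipschitz paths. Its expected arclength
measure is at most $\kappa\mu$ when tested on positive continuous functions, and hence on all Borel sets.\qed

\section{Proof of Theorem \ref{tensor}}\label{sectens}

We construct a random path that preserves the exponential law at every time and has independent endpoints. Such
measure-preserving random paths are the generalized incompressible flows of Brenier \cite{br}. A particle starting at a large
point $x$ must cover a distance of order $x$ in unit time, and yet its mean square speed has to stay bounded at every location.
This is possible because the particle can move slowly at first, and speed up at lower levels, where it is a small part of the
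population.

\begin{alem}\label{process}
There is a process $(\xi_t)_{t\in[0,1]}$ with Lipschitz paths such that $\xi_0$ and $\xi_1$ are independent and, for every $t$,
the variable $\xi_t$ has density $\frac12e^{-|x|}$ and
\[
 \E[\dot\xi_t\,|\,\xi_t]=0,\qquad \E[\dot\xi_t^{\,2}\,|\,\xi_t]\le112 .
\]
\end{alem}

\begin{proof}
Let $\Theta$ be uniform on $[0,2]$, let $S$ be uniform on $[2,4]$, let $U_0,U_1,U_2$ be uniform on $[0,1]$, and let
$\varepsilon_0,\varepsilon_1,\varepsilon_2$ be symmetric signs, all independent. Set
\[
 V_t=\operatorname{dist}(\Theta+tS,2{\mathbb Z}),\qquad k_t=\Big\lfloor\frac{\Theta+tS}2\Big\rfloor,\qquad
 Y_t=\sqrt{U_{k_t}} .
\]
For fixed $t$, the variable $\Theta+tS$ modulo $2$ is uniform and independent of $S$. Consequently $S$, $V_t$,
$\operatorname{sign}\dot V_t$, $Y_t$ and $\varepsilon_{k_t}$ are independent. Moreover $|\dot V_t|=S$, the sign of $\dot V_t$ is
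symmetric, and $(V_t,Y_t)$ has density $2y$ on $[0,1]^2$. The distribution function of $Y_t/V_t$ is
\[
 \Gamma(r)=\frac{r^2}3\ \text{ for }r\le1,\qquad \Gamma(r)=1-\frac2{3r}\ \text{ for }r\ge1 .
\]
Define
\[
 \xi_t=-\varepsilon_{k_t}\log\Gamma(Y_t/V_t),
\]
with $\Gamma(\infty)=1$. Then $\xi_t$ has density $\frac12e^{-|x|}$. The index $k_t$ only changes when $V_t=0$, and $\xi_t=0$ at
such times. So the paths are continuous, and they are piecewise $C^1$.

Let $M_t=\max(V_t,Y_t)$. If $Y_t\le V_t$, then $|\dot\xi_t|=2S/V_t$. If $Y_t>V_t$, then $\Gamma(Y_t/V_t)\ge\frac13$ and
$|\dot\xi_t|\le2S/Y_t$. In both cases $|\dot\xi_t|\le2S/M_t$, and the paths are almost surely Lipschitz. The density $2y$ is
homogeneous of degree one, so $M_t$ has density $3r^2$ on $[0,1]$ and is independent of $Y_t/V_t$. Hence
\[
 \E[\dot\xi_t^{\,2}\,|\,\xi_t]\le4\,\E[S^2]\,\E[M_t^{-2}]=4\cdot\frac{28}3\cdot3=112 .
\]
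The conditional mean of $\dot\xi_t$ vanishes because of the independent factor $\operatorname{sign}\dot V_t$.

Finally, $\xi_0$ is a function of $(\Theta,U_0,\varepsilon_0)$, and $\xi_1$ is a function of $\Theta+S$ modulo $2$ and of
$(U_{k_1},\varepsilon_{k_1})$. Now $\Theta+S$ modulo $2$ is independent of $\Theta$, and $k_1\ge1$. So $\xi_0$ and $\xi_1$ are
independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Suppose that $\mu$ satisfies ${\mathcal C}h(K)$, and let $F$ be its distribution function. We first recall why $\mu$ is a
$K$-Lipschitz image of the symmetric exponential law, as observed by Bobkov and Houdré \cite{bh}. For nondecreasing $\varphi$,
\[
 \E|\varphi(X)-\varphi(X')|=\int_\R2F(1-F)\varphi'\,dx .
\]
So $2F(1-F)\,dx\le K\,d\mu$ as measures. Integrating over the open interval $(F^{-1}(u),F^{-1}(v))$ for $0<u<v<1$ gives
\[
 2u(1-v)\big(F^{-1}(v)-F^{-1}(u)\big)\le K(v-u).
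\]
Thus $F^{-1}$ is locally Lipschitz, with derivative at most $K/\min(u,1-u)$. Composing it with the distribution function of the
symmetric exponential law gives the desired map.

Let $T_i$ be this map for $\mu_i$. Let $\xi=(\xi^1,\dots,\xi^n)$ consist of independent copies of the process of Lemma
\ref{process}, and set $X_t=(T_i(\xi^i_t))_{i\le n}$. Then $X_t$ has law $\mu_1\otimes\dots\otimes\mu_n$ for every $t$, and $X_0$ and
$X_1$ are independent. Since $\xi^i_t$ has a density, $\dot X^i_t=T_i'(\xi^i_t)\dot\xi^i_t$ almost surely. By Lemma \ref{process},
the matrix $\E[\dot X_t\otimes\dot X_t\,|\,\xi_t]$ is diagonal, with entries at most $112K^2$. For every Riemannian gauge,
\[
 \E\,d_N(X_0,X_1)^2\le\int_0^1\E\langle g(X_t)\dot X_t,\dot X_t\rangle\,dt\le112K^2\,\E\tr g(X_0).
\]

Conversely, suppose that $\mu^{\otimes n}$ satisfies ${\mathcal{RP}}(C)$ for every $n$. Let $\varphi$ be a $C^1$ function on $\R$ with
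bounded derivative, and let $\beta=|\varphi'|$. Consider
\[
 g(x)=\Big(\sum_{j=1}^n\beta(x_j)\Big)\operatorname{diag}\big(\beta(x_1),\dots,\beta(x_n)\big).
\]
By the Cauchy--Schwarz inequality, $N_x(v)\ge\sum_i\beta(x_i)|v_i|$. Hence
$d_N(x,y)\ge\sum_i|\varphi(x_i)-\varphi(y_i)|$. On the other hand, $\tr g(x)=\big(\sum_i\beta(x_i)\big)^2$. With $X,X'$
independent of law $\mu$, Jensen's inequality and ${\mathcal{RP}}(C)$ give
\[
 n^2\big(\E|\varphi(X)-\varphi(X')|\big)^2\le C\Big(n^2\big(\E\beta(X)\big)^2+n\operatorname{Var}\beta(X)\Big).
\]
Dividing by $n^2$ and letting $n\to\infty$ yields ${\mathcal C}h(\sqrt C)$.
\end{proof}

\end{document}
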